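\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\tens}{\otimes}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{{\rm id}}

\begin{document}

\title[A short derivation of the quantum geometry of the interval]{A short derivation of the $q$-deformed quantum Riemannian geometry of the discrete interval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small {\rm ABSTRACT} We give a short, self-contained proof of the theorem of Argota-Quiroz and Majid on the quantum Riemannian geometries of the $n$-node interval $A_n$ and the half-line $\N$. Metric compatibility is one $2\times2$ matrix equation at each interior node. If the ratio of the two metric weights on the $i$-th edge is written as $v_{i+1}/v_i$, the diagonal of this equation says that $v_i^2-v_{i-1}v_{i+1}=1$. Hence the $v_i$ are $q$-integers, with $q=e^{\imath\pi/(n+1)}$ for a positive metric on $A_n$. The rest of the equation is a M\"obius recursion, whose solutions are all the quantum Levi-Civita connections. The $*$-preserving ones are the solutions on the unit circle. We also solve the recursion in closed form for $q\ne-1$.
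\end{quote}

\section{Introduction}

If quantum gravity makes the coordinates of spacetime noncommutative, as in the models of \cite{DFR,MaRue}, then one needs a Riemannian geometry that starts from an algebra. Spectral triples \cite{Con} provide one. We use another, the quantum Riemannian geometry of \cite{BegMa}, where one chooses differential forms and a metric and then looks for a quantum Levi-Civita connection (QLC). The formalism covers functions on the nodes of a graph \cite{Ma:gra}, and in this way it has led to models on the square, the integers and polygons \cite{Ma:sq,Ma:haw,ArgMa1}. The equations for a QLC are quadratic, however, and need not have a solution.

Argota-Quiroz and Majid \cite{ArgMa} found that on the line graph $A_n$ with $n$ nodes, solvability forces a $q$-deformation. A metric has two weights on each edge, one for each direction. One of them is free, but for a positive metric their ratio on the $i$-th edge has to be
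\[ \phi_i={(i+1)_q\over (i)_q},\qquad (i)_q={q^i-q^{-i}\over q-q^{-1}},\qquad q=e^{\imath\pi\over n+1}.\]
There is then a family of QLCs with one parameter $s$, and these are $*$-preserving precisely when $|s|=1$. On the half-line $\N$ the ratio $\phi_1$ is a further parameter, with canonical value $\phi_1=2$, or $q=1$. These results are \cite[Props.~4.2, 4.3 and Cor.~4.4]{ArgMa}. They are proved there by elimination in a system that acquires six quadratic equations with each new node, followed by an induction for the $*$-preserving property.

The closest later work is Majid's classification for finite trees \cite{Ma:tree}, which gives a second route to the ratios on $A_n$. It takes as input the parametrisation of hermitian-metric compatible connections in \cite[Props.~3.1--3.3]{BegMa:geo}. From this it derives local matrix equations, shows that the ratios come from an eigenvector of the adjacency matrix, builds connections by propagating outward from a central node, and checks their metric compatibility \cite[Lemmas~2.1, 3.4 and Thm.~3.6]{Ma:tree}. That argument assumes the connection to be $*$-preserving, and on $A_n$ it singles out a conjugate pair from the circle of \cite{ArgMa}. Three of our ingredients occur in it: the matrix of the braiding on the paths returning to a node, the use of the diagonal of a matrix identity to constrain the ratios, and the writing of the ratios as $v_{i+1}/v_i$. For $*$-preserving connections, our local equations are equivalent to the ones found there.

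Our simplification is to read $\nabla g=0$ directly as a formula for the inverse of this matrix, and to rescale the connection coefficients by the $v_i$. The whole problem then becomes
\[ v_i^2-v_{i-1}v_{i+1}=1,\qquad (v_i+w_{i-1})(v_i+w_i)=v_{i-1}v_{i+1},\]
with a single nonzero unknown $w_i$ on each edge. The first equation is the classical Cassini identity for Chebyshev polynomials, that is, for $q$-integers. The second makes $w_i$ a M\"obius transform of $w_{i-1}$. Since the reduction is an equivalence, it gives necessity, existence and the complete list of QLCs together, for $A_n$ and $\N$ alike. No hermitian parametrisation, eigenvector argument or separate verification of the solution is needed, and reality is not assumed.

The paper is arranged as follows. Section~\ref{secpre} recalls the definitions and includes proofs of the standard facts that we use. Section~\ref{secloc} contains the one calculation, at a single node, and illustrates it on $A_2$ and $A_3$. Section~\ref{secgen} deduces the classification, Theorem~\ref{main}, and the canonical geometries, and matches these with the formulae of \cite{ArgMa}. We end with some remarks.

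\section{Recap of the formalism on a line graph}\label{secpre}

The graph is either $A_n$, with nodes $1,\dots,n$ and $n\ge2$, or $\N$, with nodes $1,2,\dots$. Edge $i$ joins node $i$ to node $i+1$. A node is \emph{interior} if it has two neighbours.

\subsection{Forms, metrics and connections}

Let $A$ be the algebra of complex functions on the nodes, and write $[x_0x_1\cdots x_k]$ for a $k$-step path. The bimodule $\Omega^1$ consists of linear combinations of 1-step paths, with infinite sums allowed for $\N$. Its $k$-th tensor power over $A$ consists likewise of combinations of $k$-step paths, and $\tens=\tens_A$ is concatenation. A function acts from the left by its value at the start of a path and from the right by its value at the end. Bimodule maps therefore preserve endpoints.

As in \cite{ArgMa}, we use the exterior algebra $\Omega_{min}$, in which the kernel of $\wedge:\Omega^1\tens\Omega^1\to\Omega^2$ consists of combinations of the sums $\sum_y[xyz]$ with $x,z$ fixed. With $\theta=\sum[xy]$ the sum of all arrows,
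\[ \extd f=\theta f-f\theta,\qquad \extd\omega=\theta\wedge\omega+\omega\wedge\theta\]
for $f\in A$ and $\omega\in\Omega^1$. The $*$-structure is $[xy]^*=-[yx]$, so that $\theta^*=-\theta$. The antilinear map $\dagger(\omega\tens\eta)=\eta^*\tens\omega^*$ sends $[xyz]$ to $[zyx]$.

A metric is an element $g=\sum g_{xy}[xyx]$ with all $g_{xy}\ne0$, and it is real if all $g_{xy}$ are real. Putting $a_i=[i,i+1]$ and $a_i'=[i+1,i]$, we write it as
\begin{equation}\label{metric} g=\sum_i h_i(\phi_i\,a_i\tens a_i'+a_i'\tens a_i),\qquad h_i,\phi_i\in\C\setminus\{0\}.\end{equation}

A bimodule connection \cite{DVM,BegMa} is a linear map $\nabla:\Omega^1\to\Omega^1\tens\Omega^1$ with
\[ \nabla(f\omega)=\extd f\tens\omega+f\nabla\omega,\qquad \nabla(\omega f)=(\nabla\omega)f+\sigma(\omega\tens\extd f)\]
for a bimodule endomorphism $\sigma$ of $\Omega^1\tens\Omega^1$, called the braiding, which $\nabla$ determines. It extends by $\nabla(\omega\tens\eta)=\nabla\omega\tens\eta+\sigma_{12}(\omega\tens\nabla\eta)$, where the subscripts give the tensor factors acted on. It is a QLC if it is torsion free, $\wedge\nabla=\extd$, and metric compatible, $\nabla g=0$. It is $*$-preserving if $\nabla\circ *=\sigma\dagger\nabla$.

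\subsection{Reduction to the braiding}

The following is standard \cite{Ma:gra}, \cite[Prop.~8.11]{BegMa}.

\begin{lemma}\label{inner}
Bimodule connections on a line graph correspond bijectively to bimodule maps $\sigma$, by $\nabla\omega=\theta\tens\omega-\sigma(\omega\tens\theta)$. Torsion freeness, metric compatibility and the $*$-preserving property are respectively
\[ \wedge(\id+\sigma)=0,\qquad \sigma_{12}\sigma_{23}(g\tens\theta)=\theta\tens g,\qquad \sigma\dagger\sigma=\dagger.\]
\end{lemma}
\begin{proof}
The formula obeys both Leibniz rules because $\extd f=\theta f-f\theta$. Two connections with the same $\sigma$ differ by a bimodule map $\Omega^1\to\Omega^1\tens\Omega^1$, which vanishes as no 2-step path joins adjacent nodes. Substituting the formula gives
\begin{align*}
\extd\omega-\wedge\nabla\omega&=\wedge(\id+\sigma)(\omega\tens\theta),\\
\nabla g&=\theta\tens g-\sigma_{12}\sigma_{23}(g\tens\theta),\\
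\nabla(\omega^*)-\sigma\dagger\nabla\omega&=(\sigma\dagger\sigma-\dagger)(\omega\tens\theta).
\end{align*}
Finally, every 2-step path $[xyz]$ is the part of $[xy]\tens\theta$ that ends at $z$.
\end{proof}

Torsion freeness thus says that $\id+\sigma$ takes $[xyz]$ to a multiple of $\sum_u[xuz]$. In the notation of \cite{ArgMa}, the torsion free connections are therefore given by
\begin{equation}\label{sigma}
\begin{aligned}
\sigma(a_i\tens a_i')&=\tau_i\,a_i\tens a_i'+(1+\tau_i)\,a'_{i-1}\tens a_{i-1},\\
\sigma(a_i'\tens a_i)&=\tau'_i\,a_i'\tens a_i+(1+\tau'_i)\,a_{i+1}\tens a'_{i+1},\\
\sigma(a_{i-1}\tens a_i)&=\sigma_{i-1}\,a_{i-1}\tens a_i,\qquad
\sigma(a_i'\tens a'_{i-1})=\sigma'_i\,a_i'\tens a'_{i-1},
\end{aligned}
\end{equation}
with arbitrary coefficients, where terms involving a nonexistent edge are left out.

\section{Explicit calculation at one node}\label{secloc}

We change variables to
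\begin{equation}\label{vw} v_1=1,\qquad v_{i+1}=\phi_iv_i,\qquad w_i=v_i\tau_i,\qquad w'_i=v_{i+1}\tau'_i.\end{equation}
Thus $v_i\ne0$ at every node. We also set $v_0=0$ and, for $A_n$, $v_{n+1}=0$. Let $S_i$ be the matrix of $\sigma$ on the paths $[i\,y\,i]$, in the order $y=i-1,i+1$, with the images as columns.

\subsection{The local equations}

\begin{lemma}\label{local}
The connection \eqref{sigma} is a QLC if and only if
\begin{equation}\label{eqA} w_{i-1}w'_{i-1}=v_i^2-v_{i-1}v_{i+1}=w_iw'_i\end{equation}
at every node, omitting at an endpoint the term for the missing edge, and
\begin{gather}
(v_i+w_{i-1})(v_i+w_i)=v_{i-1}v_{i+1}=(v_i+w'_{i-1})(v_i+w'_i),\label{eqB}\\
\sigma_{i-1}={h_i\over h_{i-1}}\,{v_i+w'_i\over v_i},\qquad \sigma'_i={h_{i-1}\over h_i}\,{v_i\over v_i+w_i}\label{eqC}
\end{gather}
at every interior node. In this case $S_i^{-1}$ is $S_i$ with $w$ and $w'$ interchanged.
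\end{lemma}
\begin{proof}
Write $\sigma[xyz]=\sum_u\sigma^{xz}_{uy}[xuz]$. In $g\tens\theta=\sum g_{xy}[x\,y\,x\,u']$, the map $\sigma_{23}$ changes the third node to some $z$, and $\sigma_{12}$ then changes the second to some $u$. Comparing with $\theta\tens g=\sum g_{u'z}[x\,u'z\,u']$, metric compatibility is
\begin{equation}\label{comp} \sum_y\sigma^{xz}_{uy}\,g_{xy}\,\sigma^{yu'}_{zx}=\delta_{u,u'}\,g_{u'z}\end{equation}
for all nodes $x,z$ and all their common neighbours $u,u'$.

If $x\ne z$, then $u=u'=y$ is the node $i$ between them, and \eqref{comp} reads
\begin{equation}\label{straight} \sigma_{i-1}\,h_{i-1}\phi_{i-1}(1+\tau'_{i-1})=h_i\phi_i,\qquad \sigma'_i\,h_i(1+\tau_i)=h_{i-1}.\end{equation}
These equations require $v_i+w'_{i-1}\ne0$ and $v_i+w_i\ne0$, as does \eqref{eqB}, and they then just fix $\sigma_{i-1},\sigma'_i$.

If $x=z=i$, then \eqref{comp} is $S_iT_i=I$, where $T_i$ has $(y,u')$ entry $g_{iy}\,\sigma^{yu'}_{ii}/g_{u'i}$. At an interior node, $T_i$ has diagonal entries $\tau_{i-1}/\phi_{i-1}$ and $\phi_i\tau'_i$, upper entry $h_{i-1}\sigma_{i-1}/h_i$ and lower entry $h_i\phi_i\sigma'_i/(h_{i-1}\phi_{i-1})$. Using \eqref{vw} and \eqref{straight}, the equation $(v_iS_i)(v_iT_i)=v_i^2I$ is
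\begin{equation}\label{key}
\begin{pmatrix} w'_{i-1}& v_i+w_i\\[6pt] v_i+w'_{i-1}& w_i\end{pmatrix}
\begin{pmatrix} w_{i-1}& \dfrac{v_{i-1}v_{i+1}}{v_i+w'_{i-1}}\\[10pt] \dfrac{v_{i-1}v_{i+1}}{v_i+w_i}& w'_i\end{pmatrix}
=v_i^2I.
\end{equation}
A $2\times2$ matrix is determined by its diagonal and the difference of its rows. The diagonal of \eqref{key} is \eqref{eqA}. The rows of the first factor differ by $(-v_i,v_i)$, so the difference of the rows of \eqref{key} is \eqref{eqB}. Given \eqref{eqB}, the second factor is the first with $w,w'$ interchanged, and \eqref{straight} becomes \eqref{eqC}.

At the endpoints the matrices are $1\times1$, and the equations are $w_1w'_1=v_1^2$ and $w'_{n-1}w_{n-1}=v_n^2$. These are again \eqref{eqA}.
\end{proof}

\subsection{$A_2$ and $A_3$}

For $A_2$, equation \eqref{eqA} gives $v_2^2=1$, so $\phi_1=\pm1$. For $A_3$ it gives $v_2^2-v_3=1=v_3^2$. Since $v_2\ne0$, we get $v_3=1$ and $\phi_1=1/\phi_2=\pm\sqrt2$. With $\tau_1=s$, equation \eqref{eqB} is then $\tau_2=-1+1/(2+\phi_1s)$, in agreement with \cite[Sec.~3.2]{ArgMa}.

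\section{Metrics and QLCs for $A_n$ and $\N$}\label{secgen}

\subsection{The general solution}

We read $(i)_q$ as $q^{i-1}+q^{i-3}+\cdots+q^{1-i}$, so that $q=\pm1$ is allowed.

\begin{theorem}\label{main}
Let $g$ be any metric \eqref{metric} on $A_n$ or $\N$, and write $\phi_1=q+q^{-1}$.

{\rm(1)} A QLC exists if and only if $(i)_q\ne0$ at every node,
\[ \phi_i={(i+1)_q\over(i)_q}\]
on every edge and, in the case of $A_n$, $(n+1)_q=0$. The $h_i$ are unrestricted.

{\rm(2)} In this case, define a point $w_i$ of the Riemann sphere for each edge by
\begin{equation}\label{mob} w_1=s,\qquad w_i=-{(i)_q\,w_{i-1}+1\over w_{i-1}+(i)_q}.\end{equation}
The QLCs correspond bijectively to the $s$ for which no $w_i$ is $0$ or $\infty$. This excludes at most two values of $s$ per edge, and never $s=\pm1$. The coefficients are
\[ \tau_i={w_i\over(i)_q},\quad \tau'_i={1\over(i+1)_q\,w_i},\quad \sigma_{i-1}={h_i\over h_{i-1}}\Big(1+{1\over(i)_q\,w_i}\Big),\quad \sigma'_i={h_{i-1}\over h_i(1+\tau_i)}.\]

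{\rm(3)} If $g$ is moreover real, then every $s$ with $|s|=1$ gives a QLC, and these are exactly the $*$-preserving ones.
\end{theorem}
\begin{proof}
By \eqref{eqA}, all the numbers $w_iw'_i$ and $v_i^2-v_{i-1}v_{i+1}$ have a common value, and at node 1 this value is 1. So \eqref{eqA} is equivalent to $w'_i=1/w_i$ on every edge and
\begin{equation}\label{cassini} v_i^2-v_{i-1}v_{i+1}=1\end{equation}
at every node. The $q$-integers obey \eqref{cassini}, since
\[(q^i-q^{-i})^2-(q^{i-1}-q^{1-i})(q^{i+1}-q^{-i-1})=(q-q^{-1})^2.\]
They agree with $v_i$ for $i\le2$, and for a node $i\ge2$ equation \eqref{cassini} determines $v_{i+1}$ because $v_{i-1}\ne0$. Hence \eqref{cassini} holds if and only if $v_i=(i)_q$ for all $i$, including $i=n+1$ for $A_n$. This is the condition in (1).

Assume this condition. The first half of \eqref{eqB} is now
\begin{equation}\label{biquad} w_{i-1}w_i+v_i(w_{i-1}+w_i)+1=0,\end{equation}
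and the second half is the same equation divided by $w_{i-1}w_i$. At an interior node $v_i^2-1=v_{i-1}v_{i+1}\ne0$, so \eqref{biquad} is equivalent to \eqref{mob}, and the M\"obius map there is invertible. Each $w_i$ is thus an invertible M\"obius function of $s$, and takes the values $0$ and $\infty$ once each. Also, $s=\pm1$ gives $w_i=(-1)^{i-1}s$, so a solution exists. The coefficients are read off from \eqref{vw} and \eqref{eqC}. This proves (1) and (2).

For (3), the condition $\sigma\dagger\sigma=\dagger$ says that $S_i\overline{S_i}=I$ at every node and $\sigma_{i-1}\overline{\sigma'_i}=1$ at every interior node. At node 1 it gives $|s|=1$. Conversely, as $(i)_q$ is real, the maps \eqref{mob} commute with $w\mapsto1/\overline w$ and so preserve the unit circle. Hence $|s|=1$ gives a QLC with $w'_i=\overline{w_i}$. Then $\overline{S_i}=S_i^{-1}$ by Lemma~\ref{local}, and $\sigma_{i-1}\overline{\sigma'_i}=1$ by \eqref{eqC}.
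\end{proof}

\subsection{The canonical geometries}

For $s=\pm1$, we have $w_i=w'_i=(-1)^{i-1}s$ and hence
\begin{equation}\label{canon}
\tau_i={(-1)^{i-1}s\over(i)_q},\quad \tau'_i=-\tau_{i+1},\quad \sigma_i={h_{i+1}\over h_i}(1+\tau_{i+1}),\quad \sigma'_i={h_{i-1}\over h_i(1+\tau_i)},
\end{equation}
where for $A_n$ the first formula also serves to define $\tau_n$. It remains to see which $q$ give positive ratios.

\begin{corollary}\label{corN}
Among the metrics on $\N$ that admit a QLC, those with all $\phi_i>0$ are those with $\phi_1\ge2$. Of these, only $\phi_1=2$ has $\phi_i\to1$, and in this case $\phi_i=(i+1)/i$. The QLCs with $s=\pm1$ are then \eqref{canon} with $(i)_q=i$, and all coefficients of a QLC are rational if $s$ and the $h_i$ are.
\end{corollary}
\begin{proof}
Positivity means $(i)_q>0$ for all $i$. If $\phi_1\ge2$, we can take $q\ge1$. Then $(i)_q>0$ and $\phi_i\to q$. If $0<\phi_1<2$, then $q=e^{\imath\vartheta}$ with $0<\vartheta<\pi$, and $(i)_q=\sin(i\vartheta)/\sin\vartheta\le0$ for the first $i$ with $i\vartheta\ge\pi$. The rest is immediate from Theorem~\ref{main}.
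\end{proof}

\begin{corollary}\label{corAn}
A metric on $A_n$ admits a QLC if and only if $\phi_i=(i+1)_q/(i)_q$ with $q=e^{\imath\pi j/(n+1)}$, for some $1\le j\le n$ coprime to $n+1$. In this case $\phi_{n-i}=1/\phi_i$. All $\phi_i$ are positive if and only if $q=e^{\imath\pi/(n+1)}$. The QLCs with $s=\pm1$ are \eqref{canon}.
\end{corollary}
\begin{proof}
The conditions $(1)_q,\dots,(n)_q\ne0=(n+1)_q$ say that $q^2$ is a primitive $(n+1)$-th root of unity, and we may replace $q$ by $q^{-1}$. Then $(n+1-i)_q=-q^{n+1}(i)_q$, which gives $\phi_{n-i}=1/\phi_i$. Finally, $(i)_q$ has the sign of $\sin(\pi ij/(n+1))$. This is positive at every node if $j=1$. If $j>1$, the first $i$ with $ij\ge n+1$ is a node at which it is not.
\end{proof}

In particular, no edge-symmetric metric admits a QLC once there are three nodes, because $\phi_1=1$ makes $(3)_q=0$.

\begin{remark}
The recursions of \cite[Prop.~4.2]{ArgMa} are
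\[ \phi_{i+1}=\phi_1-{1\over\phi_i},\qquad (1+\tau_{i+1})(\phi_i+\tau_i)=\phi_{i+1},\qquad \tau_i\tau'_i=\phi_i-\phi_{i+1},\]
with $\phi_n=0$ for $A_n$. The first is $(i+2)_q+(i)_q=(2)_q(i+1)_q$. The other two are the first half of \eqref{eqB} and of \eqref{eqA} at node $i+1$, divided by $v_iv_{i+1}$. Their formulae for $\sigma_i,\sigma'_i$ then follow from \eqref{straight}. The additional sign $\eps=\pm1$ in their metric is recovered by $(h_i,\phi_i)\mapsto(\eps h_i,\eps\phi_i)$. Their initial values $\phi_1,\tau_1$ must be such that the iteration is defined, and Theorem~\ref{main} says exactly what this requires. It also shows that $\phi_1$ determines all the ratios. So row 8(2) of \cite[Table~2]{ArgMa}, which is listed as a further solution with the same $\phi_1$ as row 8(3), does not admit a QLC.
\end{remark}

\subsection{A closed form for general $s$}

The classification is now complete. We add an explicit solution of \eqref{mob}, extending the one given for $q=1$ in \cite{ArgMa}.

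\begin{proposition}
In Theorem~\ref{main}, suppose $q\ne-1$. Then, as rational functions of $s$,
\[ w_i={r_it_i-1\over r_i-t_i};\qquad r_i=(i)_q+(i+1)_q,\qquad t_i=(-1)^{i-1}\,{r_1s+1\over r_1+s}.\]
\end{proposition}
\begin{proof}
Since $r_1=1+\phi_1\ne\pm1$, the formula gives $w_1=s$. By \eqref{cassini}, we have $v_ir_i-1=v_{i+1}r_{i-1}$ and $v_ir_{i-1}-1=v_{i-1}r_i$. Using $t_{i-1}=-t_i$, the formula therefore gives
\[ v_i+w_i=v_{i+1}\,{r_{i-1}+t_i\over r_i-t_i},\qquad v_i+w_{i-1}=v_{i-1}\,{r_i-t_i\over r_{i-1}+t_i}.\]
The product is $v_{i-1}v_{i+1}$, as \eqref{eqB} requires.
\end{proof}

\section{Concluding remarks}

The proof separates the roles of the two axioms for a QLC. Without torsion freeness, the off-diagonal entries of the first factor in \eqref{key} become arbitrary nonzero numbers, but the diagonal of the product is unchanged. The $q$-deformation is therefore forced by metric compatibility alone, whatever the exterior algebra. For $*$-preserving connections on finite trees this was observed in \cite[Lemma~3.4]{Ma:tree}. Torsion freeness is what ties $w_i$ to $w_{i-1}$ and leaves a single parameter.

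We have not revisited the applications in \cite{ArgMa} to Laplacians, curvature and quantum gravity, which take \eqref{canon} as their input. Equation \eqref{comp} holds on any graph without triangles, and on a tree it is again one matrix equation per node. It may be of use for the QLCs on trees that are not $*$-preserving.

\end{document}
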